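# The sharp remainder in the determinant of the discrete Dirichlet Laplacian on a polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi$ be an arbitrary polygonal domain with a flat unitary bundle. The log-determinant of the discrete Dirichlet Laplacian on $L\Pi\cap\mathbb Z^2$ is a sum of local terms and the logarithm of the zeta-regularized determinant, up to an error $O(1/L)$, and this order is optimal. The $1/L$ term comes from moving each side outward by an explicit distance. For rational slopes, the error left after this shift is $O(L^{-\min(2,2\pi/\theta)})$, where $\theta$ is the largest angle. Both exponents in the minimum are attained.

## 1. Introduction

A *polygon* will be a bounded connected open subset of $\mathbb R^2$ whose boundary is a finite union of disjoint simple closed polygonal curves. Nothing is assumed about its vertices or slopes. Let $\Omega$ be a polygon carrying a flat Hermitian vector bundle of rank $m$, with parallel transport $\rho_{xy}$ along the segment $\overline{xy}$. The discrete Dirichlet Laplacian acts on sections over $\Omega\cap\mathbb Z^2$ by
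$$\tilde\Delta_\Omega f(x)=4f(x)-\sum_{y\in\mathbb Z^2:\ |x-y|=1,\ \overline{xy}\subset\Omega}\rho_{xy}f(y).$$
Its continuum counterpart $\Delta_\Omega$ is $-\partial_1^2-\partial_2^2$ with Dirichlet conditions. I write $\zeta$ for the spectral zeta function of $\Delta_\Omega$, and $\log\det_\zeta\Delta_\Omega=-\zeta'(0)$.

A side $e$ determines an inner unit normal $\nu_e$ and an open half-plane $H_e$. A corner $p$ determines an interior angle $\theta_p\neq\pi$ and an infinite open wedge $V_p$. For a unit vector $\nu$ let
$$\sigma(\nu)=\frac1\pi\int_0^\infty\log\frac{t^2}{4-2\cos\nu_1t-2\cos\nu_2t}\,\frac{dt}{t^2},$$
and put
$$\delta_e=\begin{cases}\sigma(\nu_e)&\text{if $e$ has irrational slope,}\\ \sigma(\nu_e)-\tfrac12q_e+\operatorname{dist}(H_e,\mathbb Z^2\setminus H_e)&\text{otherwise,}\end{cases}\tag{1}$$
where $q_e$ is the spacing of the lattice lines parallel to $e$. We will see that $0\le\delta_e\le1$. Let $\Omega^*$ be the polygon obtained by moving each side $e$ outward by $\delta_e$, with the bundle of the same holonomy. Finally, let $X_j$ be simple random walk on $\mathbb Z^2$.

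**Theorem 1.** *Let $\Pi$ be any polygon with a flat Hermitian bundle of rank $m$, and let $\Omega=L\Pi+x_0$ with $L>0$ real and $x_0\in\mathbb R^2$. Then*
$$\log\det\tilde\Delta_\Omega=m\,\mathcal L(\Omega)+\log\det\nolimits_\zeta\Delta_{\Omega^*}+\mathcal R,\qquad \mathcal L(\Omega)=\alpha_0\,\#(\Omega\cap\mathbb Z^2)+\sum_eS(e)+\sum_p\alpha_2(p),$$
*where:*

1. *$\alpha_0=4\mathsf G/\pi$, with $\mathsf G$ Catalan's constant.*
2. *$S(e)$ and $\alpha_2(p)$, defined in (8) and (9), depend only on the oriented side $e$ and on the wedge $V_p$ respectively, up to translation by $\mathbb Z^2$.*
3. *If $e$ has integer endpoints, then $S(e)=\alpha_1(\nu_e)|e|$, where*
$$\alpha_1(\nu)=\frac14\sum_{x\in\mathbb Z^2}|\nu\cdot x|\Big(\sum_{j\ge1}\frac{\mathbb P_0[X_j=x]}{j}\Big)^2.$$
4. *$\mathcal R=o(1/L)$ as $L\to\infty$, uniformly in $x_0$.*
5. *If all slopes are rational, then $\mathcal R=O(L^{-\beta})$ uniformly in $x_0$, where $\beta=\min(2,2\pi/\theta_{\max})>1$ and $\theta_{\max}$ is the largest angle of $\Pi$.*

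To express this in terms of $\Pi$ itself, let $\Pi(t)$ be $\Pi$ with each side $e$ moved outward by $t_e$, and set
$$Z(t)=\log\det\nolimits_\zeta\Delta_{\Pi(t)},\qquad \zeta_0=\sum_p\frac{\pi^2-\theta_p^2}{24\pi\theta_p}.$$

**Corollary 2.** *The function $Z$ is smooth near $0$, and*
$$\log\det\tilde\Delta_\Omega=m\,\mathcal L(\Omega)-2m\zeta_0\log L+\log\det\nolimits_\zeta\Delta_\Pi+\frac1L\sum_e\delta_e\frac{\partial Z}{\partial t_e}(0)+\mathcal R+O(L^{-2}).\tag{2}$$
*Thus the first three terms are accurate to $O(1/L)$ for every polygon. If $\Pi$ is a triangle with integer vertices, $L\in\mathbb N$ and $x_0=0$, the coefficient of $1/L$ is*
$$-\frac{m\zeta_0}{|\Pi|}\sum_e\delta_e|e|.$$
*It is strictly negative unless every side is parallel to an axis or a diagonal of $\mathbb Z^2$.*

For example, the triangle with vertices $(0,0),(2,0),(0,1)$ has coefficient $-m\zeta_0(5-\sqrt5)/10$.

At a reentrant corner the next term can be identified too. Let $\phi_p=r^{\pi/\theta_p}\sin(\pi\vartheta/\theta_p)$ in polar coordinates on $V_p$. For a polygon $P$ with corner $p$, let
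$$\Gamma_p(P)=\lim_{x\to p}\frac{(G_P-G_{V_p})(x,x)}{\phi_p(x)^2}.$$
Here $G$ denotes the Dirichlet Green function, and the limit is taken along the bisector. Dilating $P$ by $L$ multiplies $\Gamma_p$ by $L^{-2\pi/\theta_p}$.

**Theorem 3.** *Suppose that $\Pi$ has integer vertices, $\theta_{\max}>\pi$, $L\in\mathbb N$, $x_0=0$, and the bundle is the trivial line bundle. There are constants $\alpha_5(p)$, depending only on the shape and orientation of $V_p$, such that*
$$\mathcal R=\sum_{p:\ \theta_p=\theta_{\max}}\alpha_5(p)\,\Gamma_p(\Omega^*)+o(L^{-\beta}).$$
*For the L-shaped domain $\Pi=(-1,1)^2\setminus[0,1)^2$ we have $\Omega^*=\Omega$, and $L^{4/3}\mathcal R$ tends to a strictly negative limit.*

For the square, $L^2\mathcal R$ has a nonzero limit (Section 7). So neither entry in the definition of $\beta$ can be increased in general.

The closest earlier result is due to Greenblatt [Gre]. He treats integer vertices, integer $L$ and line bundles with monodromy $\pm1$, and obtains the first three terms of (2) with error $O((\log L)^{23/14}L^{-2/7})$. (The coefficient of $\log L$ is printed there with the opposite sign; the sign in (2) is forced by $\zeta_{L\Pi}(s)=L^{2s}\zeta_\Pi(s)$.) He points out that his bound is not optimal, and that an error of essentially $L^{-2}$ would follow if the killed heat kernel converged as fast as the free one. The results above show that this rate fails for two separate reasons, slanted sides and reentrant corners. For convex polygons with rational slopes it is restored by shifting the sides.

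The rectangle was computed by Duplantier and David [DD], and explicitly diagonalizable geometries have been expanded to all orders [IOH]. Kenyon [Ken00] treated rectilinear polygons. Finski [Fin] extended this to flat surfaces with unitary bundles and identified the zeta-regularized determinant. Izyurov and Khristoforov [IK] allow other lattices and boundary conditions, with sides along lines of symmetry. Their error is $o(1)$, and they remark that it can be made an unspecified power of the mesh. To my knowledge, the true order of the error was known only in diagonalizable cases, and irrational slopes had not been treated.

Several ingredients come from elsewhere.

- The comparison with planes, half-planes and wedges goes back to Kac [Kac66] and is used in [Gre, IK].
- In place of the heat kernel I use a finite range decomposition, adapted from Bauerschmidt [Bau].
- The constant $\sigma(\nu)$ is the limiting overshoot of Siegmund's corrected diffusion approximation [Sie]. A first order boundary correction of this kind was conjectured for lattice harmonic measure by Kennedy [Ken15], and proved for a rotation-invariant continuum walk by Jiang and Kennedy [JK].
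- The formula for $\alpha_1$ has the form familiar from Szegő theorems on polygons (see [Pfi]), and rests on an identity of Kac [Kac54].
- The exponent $4/3$ is classical for finite difference eigenvalues of the L-shaped membrane [FW, §24.3].

Sections 2 and 3 write $\mathcal R$ as an integral over scales $T$, whose integrand vanishes identically for $T\le cL$. Section 4 constructs the boundary layer of a half-plane. Section 5 uses it to compare the eigenvalues of $\tilde\Delta_\Omega$ and $\Delta_{\Omega^*}$. Section 6 controls the local terms at large scales by writing them as traces on auxiliary polygons. Section 7 proves Theorem 1 and Corollary 2, and Section 8 proves Theorem 3.

The results have three limitations. They concern only the square lattice with Dirichlet conditions. For irrational slopes I give no rate in point 4. I also do not obtain an expansion to all orders.

Throughout, $L$ is large. The letters $C,c,N$ denote positive constants which depend only on $\Pi$ and $m$ and may change from line to line.

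## 2. Wave kernels and determinants

Fix a smooth even function $b\ge0$, supported in $\{\frac12\le|s|\le1\}$, with $\int b=1$. For $y\ge0$, and for $\lambda=4-4\cos\varphi$ with $\varphi\in[0,\pi]$, set
$$g(y)=\int b(s)\cos\big(s\sqrt{y/2}\big)\,ds,\qquad \tilde g_T(\lambda)=\frac1T\sum_{k\in\mathbb Z}b(k/T)\cos k\varphi .$$
The function $g$ is smooth, $g(0)=1$, and $g$ and its derivatives decay faster than any power. The function $\tilde g_T$ is a polynomial in $\lambda$ of degree at most $T$, and it vanishes for $T\le1$.

Poisson summation gives $\tilde g_T(\lambda)=\sum_kg(2T^2(\varphi+2\pi k)^2)$. Since $\lambda\le2\varphi^2\le\lambda+C\lambda^2$,
$$|\tilde g_T(\lambda)-g(T^2\lambda)|\le CT^{-2}(1+T^2\lambda)^{-2}\qquad(T\ge1).\tag{3}$$
Moreover,
$$\int_0^{T'}\tilde g_T(\lambda)\frac{dT}T=\sum_{k\ge1}\frac{\cos k\varphi}{k}\cdot2\int_{k/T'}^\infty b(s)\,ds .$$
The weights decrease in $k$ and tend to $1$ as $T'\to\infty$. By Abel summation the limit is $\sum_kk^{-1}\cos k\varphi=-\log(2\sin\frac\varphi2)$. Hence
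$$\log\lambda=\log2-2\int_0^\infty\tilde g_T(\lambda)\frac{dT}T\qquad(0<\lambda\le8).\tag{4}$$

For a polygon, wedge, half-plane or plane $K$, define
$$\tilde k_K(x;T)=\operatorname{tr}\,\tilde g_T(\tilde\Delta_K)(x,x),\qquad k_K(x;T)=\operatorname{tr}\,g(T^2\Delta_K)(x,x),$$
and set both to zero for $x\notin K$. Unbounded domains always carry the trivial line bundle, and the subscript $0$ denotes the plane. These kernels have two basic properties.

*Locality.* They depend only on the part of $K$, and of the bundle, in the disc $B(x,2T)$. On the lattice this is the degree bound. In the continuum it is the finite propagation speed of $\cos(t\sqrt{\Delta_K})$.

*Boundedness.* Both are $O(T^{-2})$. Indeed, the heat kernels of $\tilde\Delta_K$ and $\Delta_K$ are dominated by the free scalar ones, hence by $C/t$. The claim follows from (3) and $(1+T^2\lambda)^{-2}=\int_0^\infty te^{-t}e^{-tT^2\lambda}dt$.

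For a polygon $P$ put $\tilde\Theta_P(T)=\sum_x\tilde k_P(x;T)$ and $\Theta_P(T)=\int k_P(x;T)\,dx$. By (4),
$$\log\det\tilde\Delta_\Omega=m\,\#(\Omega\cap\mathbb Z^2)\log2-2\int_0^\infty\tilde\Theta_\Omega(T)\frac{dT}T.\tag{5}$$

## 3. Reference geometries

The estimates must be uniform over a family of polygons. Let $\mathcal N$ consist of the normals of $\Pi$ and the four axis directions. If $\theta_{\max}>\pi$, put $\gamma=\pi/\theta_{\max}$. Otherwise choose $\gamma\in(1,2)$ so that every convex corner with normals in $\mathcal N$ has angle at most $\pi/\gamma$. In both cases
$$\gamma>\tfrac12,\qquad\gamma\ne1,\qquad\beta=\min(2,2\gamma).$$

Fix a small $\kappa>0$. A polygon has *size $L$* if:

- its normals lie in $\mathcal N$ and its angles are at most $\pi/\gamma$;
- its diameter is at most $L/\kappa$;
- each corner is at distance at least $\kappa L$ from every side not containing it.

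We take $\kappa$ small enough that $\Omega$ has size $L$. One further condition on $\kappa$ appears in Section 6.

Orient the sides so that the polygon lies on their left, and include in each side only its initial endpoint. Let $E_e=\{y+s\nu_e:y\in e,\ s>0\}$. At a corner $p$, let $H_1,H_2$ be the half-planes of the two sides of $V_p$, and let $E_1,E_2$ be the quadrants obtained from these sides in the same way. Define
$$\tilde k^\angle_p=\tilde k_{V_p}-\mathbf 1_{V_p}\tilde k_0-\sum_{i=1,2}\mathbf 1_{E_i}(\tilde k_{H_i}-\tilde k_0),$$
and define $k_p^\angle$ likewise. By locality both vanish outside $B(p,C_1T)$, for a constant $C_1$. Put $\tilde a_p(T)=\sum_x\tilde k_p^\angle$ and $a_p=\int k_p^\angle\,dx$. By scaling, $a_p$ depends only on $\theta_p$, and not on $T$.

For a polygon $P$ let
$$\tilde A_P(T)=\#(P\cap\mathbb Z^2)\,\tilde k_0(T)+\sum_e\sum_{x\in E_e\cap\mathbb Z^2}(\tilde k_{H_e}-\tilde k_0)(x;T)+\sum_p\tilde a_p(T).$$
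The same expression with integrals and continuum kernels is, by scaling,
$$A_P(T)=a^{(0)}|P|\,T^{-2}+a^{(1)}|\partial P|\,T^{-1}+\sum_pa_p$$
for some constants $a^{(0)},a^{(1)}$.

**Lemma 4.** *There is $c_1>0$ such that, if $P$ has size $L$ and a bundle of rank $m$, then*
$$\tilde\Theta_P(T)=m\tilde A_P(T),\qquad\Theta_{P^*}(T)=mA_{P^*}(T)\qquad(T\le c_1L).\tag{6}$$

*Proof.* In any disc of radius $2T$ that meets it, $P$ coincides with the plane, some $H_e$ or some $V_p$, and the bundle is trivial there. By locality,
$$m^{-1}\tilde k_P=\mathbf 1_P\tilde k_0+\sum_e\mathbf 1_{E_e}(\tilde k_{H_e}-\tilde k_0)+\sum_p\tilde k_p^\angle$$
at every lattice point. Summing over $x$ gives the first identity. The continuum argument is the same. ∎

The function $\mathcal M(s)=\int_0^\infty g(T^2)T^{s-1}dT$ continues to a neighbourhood of $0$ with a simple pole of residue $1$. Define $T_0$ by $\mathcal M(s)=s^{-1}T_0^s(1+O(s^2))$. For a polygon $P$ write $a=\sum_pa_p$ and
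$$F(T)=\Theta_P(T)-mA_P(T)+ma\mathbf 1_{T>T_0}.$$
This function vanishes near $0$ and is $O(1/T)$ at infinity. For $\operatorname{Re}s>2$ we have $\mathcal M(s)\zeta(s/2)=\int_0^\infty\Theta_P\,T^{s-1}dT$. Continuing to $\operatorname{Re}s<1$ gives
$$\mathcal M(s)\zeta(s/2)=\int_0^\infty F(T)T^{s-1}dT+ma\,T_0^s/s .$$
Therefore
$$\zeta(0)=ma,\qquad\log\det\nolimits_\zeta\Delta_P=-2\int_0^\infty F(T)\frac{dT}T.\tag{7}$$
For the trivial line bundle, $\zeta(0)$ is the constant term of the heat trace, which is $\zeta_0$ [vdBS]. So $a=\zeta_0$ for $\Pi$.

Now define
$$\alpha_0=(\log\tilde\Delta_{\mathbb R^2})(0,0),\qquad S(e)=\sum_{x\in E_e\cap\mathbb Z^2}\big[(\log\tilde\Delta_{H_e})(x,x)-\alpha_0\big],\tag{8}$$
$$\alpha_2(p)=-2\int_0^\infty\big(\tilde a_p(T)-a_p\mathbf 1_{T>T_0}\big)\frac{dT}T.\tag{9}$$
The value $\alpha_0=4\mathsf G/\pi$ is the classical integral of $\log(4-2\cos k_1-2\cos k_2)$ over the torus. By (4), the summand of $S(e)$ equals $-2\int(\tilde k_{H_e}-\tilde k_0)\,dT/T$. The sum and integral converge absolutely, because the integrand is $O(T^{-2})$ and is supported within $2T$ of $\partial H_e$. Convergence in (9) is proved in Lemma 11.

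Combining (5)–(9) gives the basic identity
$$\mathcal R=-2\int_{c_1L}^\infty\Big[\big(\tilde\Theta_\Omega-\Theta_{\Omega^*}\big)-m\big(\tilde A_\Omega-A_{\Omega^*}\big)\Big](T)\,\frac{dT}T.\tag{10}$$

## 4. Random walk in a half-plane

Let $s_e$ be the signed distance to $\partial H_e$, positive in $H_e$. Let $\tau=\min\{j\ge0:X_j\notin H_e\}$ and
$$w_e(x)=-\mathbb E_x\,s_e(X_\tau)-\delta_e .$$
This function is discrete harmonic at the points of $H_e$, and it equals $-(s_e+\delta_e)$ outside $H_e$.

**Lemma 5.** *We have $0\le\delta_e\le1$. There is a positive nonincreasing function $\omega$, depending only on $\mathcal N$ and tending to zero, such that for $x\in H_e\cap\mathbb Z^2$ and each neighbour $y$ of $x$,*
$$|w_e(x)|+(1+s_e(x))\,|w_e(y)-w_e(x)|\le\omega(1+s_e(x)).\tag{11}$$
*If all slopes are rational, $\omega$ decays exponentially. If $\partial H_e$ contains two lattice points, then $\delta_e=0$ exactly when $e$ is parallel to an axis or a diagonal.*

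*Proof.* Write $\nu=\nu_e$. The walk $\nu\cdot X_j$ is symmetric, with steps $\pm\nu_1,\pm\nu_2$. Let $Y\in(0,1]$ be its first strict ladder height. The Wiener–Hopf factorization [Fel, XVIII.3] gives
$$4-2\cos\nu_1t-2\cos\nu_2t=\mathrm{const}\cdot|1-\mathbb Ee^{itY}|^2 .$$
So $Y$ is nonarithmetic if the slope is irrational, and has span $q=q_e$ otherwise.

The quantity $-s_e(X_\tau)\in[0,1)$ is the overshoot, over the level $s_e(x)$, of a renewal process with increments distributed as $Y$. By the renewal theorem [Fel, XI.1, XI.4], as $s_e(x)\to\infty$ its mean converges to
$$\frac{\mathbb EY^2}{2\mathbb EY}\qquad\text{or}\qquad\frac{\mathbb EY^2}{2\mathbb EY}-\frac q2+\operatorname{dist}(H_e,\mathbb Z^2\setminus H_e),\tag{12}$$
in the irrational and rational cases respectively. In the rational case $Y$ has finite support, so the convergence is exponentially fast. In both cases the rate does not depend on the position of the line.

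To identify (12) with (1), let
$$\Phi(z)=\frac{1-\mathbb Ee^{izY}}{-iz\,\mathbb EY}.$$
Then $\Phi(0)=1$ and $|\Phi|\le1$ on the upper half-plane. Numerator and denominator have positive real part there, so $\Phi$ is an outer function. Hence
$$\log\Phi(iy)=\frac y\pi\int_{\mathbb R}\frac{\log|\Phi(t)|}{t^2+y^2}\,dt,\qquad|\Phi(t)|^2=\frac{4-2\cos\nu_1t-2\cos\nu_2t}{t^2}.$$
Dividing by $y$ and letting $y\to0$ gives $\mathbb EY^2/2\mathbb EY=\sigma(\nu)$.

It follows that $\delta_e\in[0,1]$ and that $w_e\to0$ as $s_e\to\infty$. The rest of (11) follows from the difference estimate for discrete harmonic functions [Law, Theorem 1.7.1]: for large $s=s_e(x)$,
$$|w_e(y)-w_e(x)|\le Cs^{-1}\sup_{B(x,s/2)}|w_e|.$$

For a lattice line, $\delta_e=\mathbb E[Y(Y-q)]/2\mathbb EY$. This vanishes exactly when no step exceeds $q$, that is, for axes and diagonals. ∎

For the normal $(1,2)/\sqrt5$, the factorization gives $\mathbb P[Y=2q]=1-\mathbb P[Y=q]=(3-\sqrt5)/2$. On a lattice line, therefore, $\delta_e=(\sqrt5-1)/10$.

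*Proof of point 3 of Theorem 1.* Expanding the logarithm, the summand in (8) is $\sum_nn^{-1}\mathbb P_x[X_n=x,\ \tau\le n]$. The strip $E_e$ contains $q|e|$ lattice points on each line $s_e=kq$, $k\ge1$. Summing over $k$ gives
$$\frac{S(e)}{|e|}=\sum_{n\ge1}\frac1n\,\mathbb E_0\Big[\max_{0\le j\le n}\nu\cdot X_j;\ X_n=0\Big].$$
Kac's identity [Kac54] says that, averaged over the orderings of $n$ real steps, the maximum of the partial sums $S_0,\dots,S_n$ equals the average of $\sum_{j=1}^nS_j^+/j$. The event $X_n=0$ does not depend on the ordering. With $n=j+l$ we get
$$\frac{S(e)}{|e|}=\sum_x(\nu\cdot x)^+\sum_{j,l\ge1}\frac{\mathbb P_0[X_j=x]\,\mathbb P_0[X_l=x]}{j(j+l)}.$$
Symmetrizing in $(j,l)$, and then under $x\mapsto-x$, gives $\alpha_1(\nu)$. ∎

## 5. Long times: comparison of the discrete and continuum spectra

Let $P$ have size $L$ and carry any flat Hermitian bundle of rank at most $m$. Local computations are made in flat frames. Let $\tilde\lambda_j$ be the eigenvalues of $\tilde\Delta_P$. Let $\lambda_j$ and $u_j$ be the eigenvalues and orthonormal eigensections of $\Delta_{P^*}$.

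The heat kernel bound at $t=1/\lambda_j$ or $t=1/\tilde\lambda_j$, together with comparison with a disc inside $P$, gives
$$cj\le L^2\lambda_j\le Cj,\qquad L^2\tilde\lambda_j\ge cj,\qquad\|u_j\|_\infty\le Cj^{1/2}L^{-1}.\tag{13}$$

Let $r(x)$ be the distance from $x$ to the nearest corner of $P^*$, and put
$$d(x)=1+\operatorname{dist}(x,\partial P),\qquad U=L^{-1-\gamma}.$$
In estimates at lattice points, $r$ is to be read as $\max(r,1)$, so that $d\le Cr$.

Let $e^*$ be the shifted side. For small $c_0$, the sets $N_e=\{x:\operatorname{dist}(x,e^*)<c_0r(x)\}$ are disjoint, and $u_j$ extends to each of them by odd reflection across $e^*$.

**Lemma 6.** *On $P^*$ and on each $N_e$, we have $|D^ku_j|\le Cj^NUr^{\gamma-k}$ for $0\le k\le4$.*

*Proof.* Consider a corner with $\gamma_p=\pi/\theta_p\ge\gamma$, and let $r_1=\min(\lambda_j^{-1/2},\kappa L/2)$. For $r<r_1$, separation of variables gives
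$$u_j=\sum_{l\ge1}f_l\,\frac{J_{l\gamma_p}(\sqrt{\lambda_j}\,r)}{J_{l\gamma_p}(\sqrt{\lambda_j}\,r_1)}\sin l\gamma_p\vartheta,\qquad|f_l|\le2\|u_j\|_\infty.\tag{14}$$
For $0<z\le1$, the power series shows that $J_\mu(z)\Gamma(\mu+1)(z/2)^{-\mu}\in[\frac34,1]$. Hence $|u_j|\le C\|u_j\|_\infty(r/r_1)^{\gamma_p}$ for $r\le r_1/2$. Together with (13), this proves the case $k=0$.

The bounds on derivatives follow from interior elliptic estimates on discs of radius $cr$, after reflection, since $\lambda_jr^2\le Cj$. ∎

Write $\mathcal E(v)=\langle v,\tilde\Delta_Pv\rangle$. Let $Iv$ be the piecewise bilinear interpolation of $v\mathbf 1_{d\ge4}$.

**Lemma 7.** *We have $Iv\in H_0^1(P)$, and*
$$\|\nabla Iv\|^2\le C\mathcal E(v),\qquad\|v\|^2\le C\|Iv\|^2+C\mathcal E(v),\qquad\sum_x\frac{|v(x)|^2}{d(x)^2}\le C\mathcal E(v).\tag{15}$$

*Proof.* The form $\mathcal E(v)$ is the sum of $|v(x)-\rho_{xy}v(y)|^2$ over the bonds in $P$, plus $|v(x)|^2$ for each missing bond at $x$. Every lattice point with $d\le7$ is joined to a missing bond by a path of bounded length, because there is a lattice point outside $P$ within bounded distance. Hence $\sum_{d\le7}|v|^2\le C\mathcal E(v)$.

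The first two bounds now follow square by square. The third follows from Hardy's inequality
$$\int_P\frac{|f|^2}{\operatorname{dist}(\cdot,\partial P)^2}\le C\int_P|\nabla f|^2,\qquad f\in H^1_0(P),$$
applied to $f=|Iv|$ [Gri, §1.4.4]. Its constant is scale invariant and depends only on the Lipschitz character of $P/L$. ∎

Choose smooth cutoffs $\chi_e$ supported in $N_e$, equal to $1$ where $\operatorname{dist}(x,e^*)\le cr$, with $|D^k\chi_e|\le Cr^{-k}$. We can arrange that, within distance $cL$ of a corner, $\chi_e$ is a function of the polar angle determined by the wedge alone.

Fix a large constant $r_0$. For $x\in P\cap\mathbb Z^2$ define
$$\tilde u_j(x)=\mathbf 1_{r(x)\ge r_0}\Big[u_j(x)+\sum_e\chi_e(x)\,\partial_{\nu_e}u_j(x)\,w_e(x)\Big],\qquad R_j=(\tilde\Delta_P-\lambda_j)\tilde u_j.\tag{16}$$

We use these for $j\le n$, where $n\le L^\eta$ and $\eta>0$ is small. The notation $\lesssim$ means $\le Cn^N$. We take $\eta$ so small that $n^N/L\to0$ for each of the finitely many exponents $N$ that occur.

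**Lemma 8.** *For $j\le n$,*
$$|\tilde u_j-u_j|\lesssim Ur^{\gamma-1}\omega(d),\qquad|\tilde u_j|\lesssim Ur^{\gamma-1}d,\qquad|R_j|\lesssim Ur^{\gamma-2}\Big(\frac1{r^2}+\frac{\omega(d)}d\Big).\tag{17}$$

*Proof.* The first two bounds follow from (11), Lemma 6 and the vanishing of $u_j$ on $\partial P^*$. They imply the third where $r\le2r_0$.

Suppose $r(x)>2r_0$. The bracket in (16) makes sense at all four neighbours $y$ of $x$. The bond $xy$ is missing only if $x$ is within distance $1$ of a side $e$ and $y\notin H_e$. At such a point $y$ the bracket equals
$$u_j(y)-(s_e(y)+\delta_e)\,\partial_{\nu_e}u_j(y).$$
Since $u_j$ vanishes on the line $s_e+\delta_e=0$, Taylor's formula shows that this is $\lesssim Ur^{\gamma-2}$. Here $d\le2$, so such an error is allowed in (17). We may therefore apply the full lattice Laplacian $\tilde\Delta$ to the bracket.

First, $|(\tilde\Delta-\lambda_j)u_j|\lesssim Ur^{\gamma-4}$ by Taylor's formula. Next, put $\psi=\chi_e\partial_{\nu_e}u_j$. Since $w_e$ is harmonic at $x$,
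$$\tilde\Delta(\psi w_e)(x)=w_e(x)\tilde\Delta\psi(x)-\sum_{y\sim x}(\psi(y)-\psi(x))(w_e(y)-w_e(x)).$$
The first term is $\lesssim Ur^{\gamma-3}\omega(d)$, and the second is $\lesssim Ur^{\gamma-2}\omega(d)/d$. Finally, $\lambda_j\lesssim r^{-2}$ gives $|\lambda_j\psi w_e|\lesssim Ur^{\gamma-3}\omega(d)$. Since $d\le Cr$, the lemma follows. ∎

To sum these bounds, set
$$\omega_1(t)=1+\sum_{1\le k\le t}\omega(k),\qquad\epsilon(L)=L^{-2\gamma}\sum_{1\le2^i\le L}2^{i(2\gamma-2)}\omega_1(2^i).$$
Then $\epsilon(L)\ge cL^{-2}\omega_1(L)$. We have $\omega_1(t)=o(t)$ and $\gamma>\frac12$. For rational slopes $\omega_1$ is bounded, and $\gamma\neq1$. Therefore
$$\epsilon(L)=o(1/L),\qquad\text{and}\quad\epsilon(L)=O(L^{-\beta})\ \text{ for rational slopes.}\tag{18}$$

In the shell $2^i\le r<2^{i+1}$ there are at most $C2^i$ lattice points with $k\le d<k+1$, and none unless $k\le C2^i$. Consequently
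$$U^2\sum_xr^{2\gamma-3}\big(r^{-1}+\omega(d)\big)\le C\frac{\epsilon(L)}{L^2},\qquad U^2\sum_xr^{2\gamma-2}\big(1+d\,\omega(d)\big)\le C\frac{\omega_1(L)}{L^2}.\tag{19}$$

Let $W$ be the matrix with columns $\tilde u_1,\dots,\tilde u_n$, and put
$$B=L^2\tilde\Delta_P,\qquad\Lambda=\operatorname{diag}(L^2\lambda_j)_{j\le n},\qquad R=BW-W\Lambda .$$

**Lemma 9.** *We have*
$$\|W^*W-1\|\lesssim L^{-2}\omega_1(L),\qquad\|W^*R\|\lesssim\epsilon(L),\qquad\|B^{-1/2}R\|^2\lesssim\epsilon(L).\tag{20}$$
*Moreover, with $c$ independent of $n$,*
$$\langle z,Bz\rangle\ge cn\|z\|^2\qquad\text{whenever }W^*z=0.\tag{21}$$

*Proof.* Compare $\langle\tilde u_i,\tilde u_j\rangle$ with $\int\langle u_i,u_j\rangle=\delta_{ij}$. Replacing $\tilde u$ by $u$ costs $\lesssim U^2r^{2\gamma-2}d\,\omega(d)$ per lattice point. The midpoint rule costs $\lesssim U^2r^{2\gamma-2}$ per interior unit square. Each square near the boundary costs the same, because $|u_j|\lesssim Ur^{\gamma-1}$ there. The second sum in (19) now gives the first bound.

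The second bound follows from (17) and the first sum in (19). So does the third, since (15) gives $\|\tilde\Delta_P^{-1/2}R_j\|^2\le C\sum_xd^2|R_j|^2$.

For (21), note that $|I^*u_j-\tilde u_j|\lesssim Ur^{\gamma-1}$ pointwise, so $\|I^*u_j-\tilde u_j\|\lesssim L^{-1}$. If $W^*z=0$, then
$$\|Iz\|^2\le\sum_{j\le n}|\langle Iz,u_j\rangle|^2+\frac{\|\nabla Iz\|^2}{\lambda_{n+1}}\le Cn^NL^{-2}\|z\|^2+\frac{CL^2}n\mathcal E(z).$$
Insert this in the second bound of (15) and absorb the first term. ∎

**Proposition 10.** *For $j\le cL^\eta$,*
$$|\tilde\lambda_j-\lambda_j|\le Cj^NL^{-2}\epsilon(L).\tag{22}$$
*For each fixed $c'>0$ there is $C$ such that, for all $T\ge c'L$,*
$$|\tilde\Theta_P(T)-\Theta_{P^*}(T)|\le C\epsilon(L)(L/T)^2.\tag{23}$$

*Proof.* Write $v=Wa+z$ with $W^*z=0$. Then $\langle z,BWa\rangle=\langle z,Ra\rangle$ and $|a|^2\le2\|Wa\|^2$. By Cauchy–Schwarz,
$$\langle v,Bv\rangle\ge\langle Wa,BWa\rangle-4\|B^{-1/2}R\|^2\|Wa\|^2+\tfrac12\langle z,Bz\rangle.\tag{24}$$

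Let $\mu_j$ be the eigenvalues of the compression of $B$ to the range of $W$. They are the eigenvalues of
$$(W^*W)^{-1/2}\,(W^*W\Lambda+W^*R)\,(W^*W)^{-1/2}.\tag{25}$$
By (20), $|\mu_j-L^2\lambda_j|\lesssim\epsilon(L)$. The min–max principle, (21) and (24) give
$$\min\big(\mu_j-4\|B^{-1/2}R\|^2,\ cn\big)\le L^2\tilde\lambda_j\le\mu_j.$$
Since $\mu_j\le Cj$, there is $c_2>0$ such that
$$0\le\mu_j-L^2\tilde\lambda_j\le4\|B^{-1/2}R\|^2\qquad(j\le c_2n).\tag{26}$$
Taking $n=\lceil j/c_2\rceil$ proves (22).

For (23), replacing $\tilde g_T(\tilde\lambda_j)$ by $g(T^2\tilde\lambda_j)$ costs $O(T^{-2})$ in total, by (3) and (13). For $j\le cL^\eta$, the rapid decay of $g'$ and (22) give
$$|g(T^2\tilde\lambda_j)-g(T^2\lambda_j)|\le C\epsilon(L)\,j^{-2}(L/T)^2 .$$
By (13), the remaining $j$ contribute $O(T^{-2})$ to either trace. Since $\epsilon(L)\ge cL^{-2}$, this proves (23). ∎

## 6. The reference geometry terms at long times

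Fix a rectangle $Q_1$, centred at $0$ and with sides parallel to the axes, whose diagonals are not parallel to any side of $\Pi$. For $T\ge c_1L$, let $Q$ be an open rectangle with integer vertices, each within distance $1$ of the corresponding vertex of $x_0+MTQ_1$. Here $M$ is a large constant. Note that $Q^*=Q$.

All corners of $\Omega$ lie within $CT$ of $x_0$. After rescaling by $MT$, the *auxiliary polygons*
$$Q,\qquad H_e\cap Q,\qquad V_p\cap Q$$
are therefore small perturbations of finitely many fixed polygons. Their corners on $\partial Q$ are convex. So they have size $MT$, for a value of $\kappa$ independent of the large constant $M$. This is the remaining condition on $\kappa$.

We then take $M\ge1/c_1$, so that (6) applies to these polygons at scale $T$. We also take $M$ so large that $Q$ contains every disc $B(p,(C_1+3)T)$. The auxiliary polygons carry the trivial line bundle.

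**Lemma 11.** *For some $\eta'>0$, $\tilde a_p(T)=a_p+O(T^{-\eta'})$ as $T\to\infty$. In particular, (9) converges.*

*Proof.* Apply Section 5 to an auxiliary polygon $P$, with $MT$ in the role of $L$. Put $f(y)=g(y/M^2)$, so that $g(T^2\tilde\Delta_P)=f(B)$. Let $\mathsf P$ be the orthogonal projection onto the range of $W$.

By (20), (21) and (24), $\|(1-\mathsf P)v\|^2\le Cn^{-1}\langle v,Bv\rangle$. In trace norm, therefore,
$$\|f(B)(1-\mathsf P)\|_1\le\|f(B)B^{1/2}\|_1\,\|B^{-1/2}(1-\mathsf P)\|\le Cn^{-1/2}.$$
For $\lambda\ge c$ and $\mu>0$ we have $\mu^{1/2}|f(\mu)-f(\lambda)|\le C\lambda^{1/2}|\mu-\lambda|$. Hence
$$\|f(B)W-Wf(\Lambda)\|\lesssim\|B^{-1/2}R\|\lesssim T^{-1/2}.$$
Also $\|\mathsf P-WW^*\|_1\lesssim T^{-1}$. Together with (3), these bounds give
$$\sum_x\Big|\tilde k_P(x;T)-\sum_{j\le n}g(T^2\lambda_j)|\tilde u_j(x)|^2\Big|\le Cn^{-1/2}+Cn^NT^{-1/2}.$$

Let $D$ be a circular sector of radius $C_1T$. By Lemma 6 and (17), $\sum_D|\tilde u_j|^2$ differs from $\int_D|u_j|^2$ by $\lesssim T^{-1}$. Also $\sum_{j>n}|g(T^2\lambda_j)|\le C/n$. Taking $n$ to be a small power of $T$, we obtain
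$$\sum_{x\in D\cap\mathbb Z^2}\tilde k_P(x;T)=\int_Dk_{P^*}(x;T)\,dx+O(T^{-\eta'}).$$

Now $\tilde a_p(T)$ is a signed sum of terms $\sum_D\tilde k_K$, where $D$ is a sector centred at $p$ and $K\in\{\mathbb R^2,H_1,H_2,V_p\}$. By locality we can replace $K$ by $K\cap Q$, and each term becomes $\int_Dk_{K^*}+O(T^{-\eta'})$. Since $K^*$ is a translate of $K$ by a bounded vector and $|k_K|\le CT^{-2}$, we have $\int_Dk_{K^*}=\int_Dk_K+O(1/T)$. These integrals add up to $a_p$. ∎

This rate is too weak for (10). The sharp rate for the whole of $\tilde A_\Omega$ comes from an exact identity, which is a version of the Brianchon–Gram relation.

**Lemma 12.** *Let $\Omega$ have $h$ holes. For $T\ge c_1L$,*
$$\tilde A_\Omega(T)=(1-h)\,\tilde\Theta_Q(T)-\sum_e\tilde\Theta_{H_e\cap Q}(T)+\sum_p\tilde\Theta_{V_p\cap Q}(T).$$
*The same identity holds for $A_{\Omega^*}(T)$, with each $\tilde\Theta_P$ replaced by $\Theta_{P^*}$. Consequently*
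$$|\tilde A_\Omega(T)-A_{\Omega^*}(T)|\le C\epsilon(MT).\tag{27}$$

*Proof.* Consider the formal sum of sets
$$(1-h)[\mathbb R^2]-\sum_e[H_e]+\sum_p[V_p]-[\Omega].$$
I claim that at every point $x$ the nonempty germs of these sets cancel.

- Wedge germs occur only at a corner $p$, once from $V_p$ and once from $\Omega$, with opposite signs.
- Suppose $x$ lies on the line through $e$. The half-plane germ associated with $e$ receives $-1$ from $H_e$. It receives $+1$ from each of the two adjacent wedges whose open side along this line contains $x$. It receives $-1$ from $\Omega$ if $x$ is interior to $e$. The total is always zero.
- It follows that $(1-h)-\sum_e\mathbf 1_{H_e}+\sum_p\mathbf 1_{V_p}-\mathbf 1_\Omega$ is locally constant, hence constant. Its average over a large circle tends to $1-h+\sum_p(\theta_p-\pi)/2\pi=0$. So the full germs cancel as well.

The cancellation persists after intersecting every set with $Q$. Now $\tilde A_P(T)$ is a sum over points $y$ of a quantity determined by the germ of $P$ at $y$. (Assign the term of $x\in E_e$ to the projection of $x$ on $e$.) Hence the stated identity holds with $\tilde A$ in place of $\tilde\Theta$, and (6) converts each term on the right.

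The same argument applies to the area, perimeter and corners of $\Omega^*$, using $(H_e\cap Q)^*=H_e^*\cap Q$ and $(V_p\cap Q)^*=V_p^*\cap Q$. Finally, (27) follows from (23) applied to each auxiliary polygon. ∎

## 7. Concluding the proof of Theorem 1

Points 1–3 have already been established. Inserting (23) and (27) into (10) gives
$$|\mathcal R|\le C\int_{c_1L}^\infty\Big[\epsilon(L)\frac{L^2}{T^2}+\epsilon(MT)\Big]\frac{dT}T.$$
By (18), this is $o(1/L)$ in general and $O(L^{-\beta})$ for rational slopes. No constant depends on $x_0$. ∎

*Proof of Corollary 2.* Since $\Omega^*=x_0+L\,\Pi(\delta/L)$, scaling and (7) give
$$\log\det\nolimits_\zeta\Delta_{\Omega^*}=Z(\delta/L)-2m\zeta_0\log L.$$
So (2) follows from Taylor's formula once $Z$ is known to be smooth.

Triangulate $\Pi$ using its own vertices, and map it piecewise affinely onto $\Pi(t)$. The Dirichlet form and the $L^2$ product of $\Pi(t)$ pull back to bounded operators $\mathsf X_t$ and $\mathsf Y_t$ on $H_0^1(\Pi)$, which are analytic in $t$. Since $\sum_j\lambda_j^{-2}<\infty$, the operator $\mathsf Y_t$ is analytic in Hilbert–Schmidt norm. The same is then true of $\mathsf K_t=\mathsf X_t^{-1/2}\mathsf Y_t\mathsf X_t^{-1/2}$, whose eigenvalues are those of $\Delta_{\Pi(t)}^{-1}$.

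Thus $\Theta_{\Pi(t)}(T)=\operatorname{Tr}\mathsf K_t^2f_T(\mathsf K_t)$, where $f_T\in C_c^\infty(\mathbb R)$ agrees with $y^{-2}g(T^2/y)$ on a fixed interval $(0,C]$ containing these eigenvalues. We can choose $f_T$ with fixed support and with all $C^k$ norms decaying rapidly as $T\to\infty$. Writing $f_T(\mathsf K_t)$ as a Fourier integral shows that $\Theta_{\Pi(t)}(T)$ is smooth in $t$, with derivatives decaying rapidly in $T$. The integrand in (7) vanishes for small $T$, and $A_{\Pi(t)}$ is polynomial in $t$. Hence $Z$ is smooth.

For a triangle, $\Pi(t)$ is similar to $\Pi$ with ratio $1+\sum_et_e|e|/(2|\Pi|)$. So $\partial Z/\partial t_e(0)=-m\zeta_0|e|/|\Pi|$. Here $\zeta_0>0$, because all angles are less than $\pi$. The last assertion now follows from Lemma 5. ∎

*The square.* The exponent $2$ is attained for $\Pi=(0,1)^2$ with the trivial line bundle and $L\in\mathbb N$, as the classical product formula shows. Define $\xi(k)$ by $\sinh(\xi/2)=\sin(k/2)$, so that $\xi=k-k^3/12+O(k^5)$. With $\xi_j=\xi(\pi j/L)$,
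$$\log\det\tilde\Delta_{L\Pi}=\sum_{j=1}^{L-1}\Big[L\xi_j-\log(2\sinh\xi_j)+\log\big(1-e^{-2L\xi_j}\big)\Big].$$
By the Euler–Maclaurin formula, the first term contributes $-\pi^3/1440$ to the coefficient of $L^{-2}$. The second contributes nothing, since $2\sinh\xi=4\sin\frac k2\,(1+\sin^2\frac k2)^{1/2}$ and $\prod_j2\sin(\pi j/2L)=\sqrt L$. The third contributes $-\frac{\pi^3}6\sum_{j\ge1}j^3/(e^{2\pi j}-1)$. So $L^2\mathcal R$ has a strictly negative limit.

## 8. Reentrant corners: proof of Theorem 3

Here $\gamma<1$, $\beta=2\gamma$ and $\epsilon(L)\asymp L^2U^2=L^{-\beta}$. Call a corner *critical* if its angle is $\theta_{\max}$. Let $P$ be $\Omega$ or an auxiliary polygon, and write $L$ for its size. Each critical wedge of $P$ is a lattice translate of a wedge of $\Pi$. All estimates below are uniform in $P$, and eigenfunctions are taken real.

**The lattice constant.** For a critical corner $p$, take $\phi_p$ on the shifted wedge $V_p^*$. Define $\tilde\phi_p$ on $V_p\cap\mathbb Z^2$ from $\phi_p$ by formula (16), and put $R_p=\tilde\Delta_{V_p}\tilde\phi_p$. These functions satisfy (17) with $U=1$. Since $\gamma<1$, the sums $\sum|\tilde\phi_pR_p|$ and $\sum d^2R_p^2$ converge. For finitely supported real $z$, set
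$$\mathcal Q_p(z)=\langle\tilde\phi_p,R_p\rangle+2\langle z,R_p\rangle+\langle z,\tilde\Delta_{V_p}z\rangle,\qquad\alpha_5(p)=\inf_z\mathcal Q_p(z).$$
The infimum is finite by (15), applied in large truncations of the wedge.

Given $\tau>0$, choose $z_p$ with $\mathcal Q_p(z_p)\le\alpha_5(p)+\tau$. Minimizing $\mathcal Q_p(z_p+tv)$ over $t\in\mathbb R$ shows that, for finitely supported $v$,
$$|\langle v,R_p+\tilde\Delta_{V_p}z_p\rangle|^2\le\tau\,\langle v,\tilde\Delta_{V_p}v\rangle.\tag{28}$$

**Eigenvalues.** Near a critical corner, (14) gives $u_j=t_{jp}\phi_p+u_j'$, where $|t_{jp}|\le Cj^NU$. The remainder $u_j'$ satisfies the bounds of Lemma 6 with an extra factor $(r/L)^{\eta_1}$, for some $\eta_1\in(0,2-2\gamma)$. For the derivatives this uses $\Delta u_j'=\lambda_ju_j$. Near the other corners, $u_j$ itself satisfies the improved bounds.

Let $\chi_p$ be a smooth cutoff at scale $cL$ around $p$. The proof of Lemma 8 shows that
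$$\tilde u_j-\sum_pt_{jp}\chi_p\tilde\phi_p\qquad\text{and}\qquad R_j-\sum_pt_{jp}\chi_pR_p$$
satisfy the second and third bounds of (17), respectively, with the same extra factor. Any product containing one of these differences therefore gains a factor $L^{-\eta_1}$ in the first sum of (19).

Now replace $\tilde u_j$ by $\tilde u_j+\sum_pt_{jp}z_p$. Fix $n$ and $\tau$, and let $L\to\infty$. The estimate (21) is unaffected, since each column of $W$ changes by $O(U)$ in norm. In place of (20) we obtain
$$W^*W=1+O(L^{-2}),\qquad(W^*R)_{ij}=L^2\sum_p\mathcal Q_p(z_p)\,t_{ip}t_{jp}+o(L^{-\beta}),$$
$$\|B^{-1/2}R\|^2\le\big(Cn^N\tau+o(1)\big)L^{-\beta}.$$
The last bound uses (28) and $\mathcal E(\chi_pv)\le C\mathcal E(v)$, which follows from (13).

Since $\tau$ is arbitrary, (25) and (26) show that, for $j\le c_2n$, the eigenvalue $\tilde\lambda_j$ agrees up to $o(U^2)$ with the $j$th eigenvalue of the matrix
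$$\mathsf D_n=\Big(\lambda_i\delta_{ij}+\sum_p\alpha_5(p)\,t_{ip}t_{jp}\Big)_{i,j\le n}.\tag{29}$$

**Traces.** Let $T\ge c'L$. For $j>c_2n$ use (22), together with the same bound for the eigenvalues of $\mathsf D_n$. As in the proof of (23),
$$\tilde\Theta_P-\Theta_{P^*}=\operatorname{Tr}g(T^2\mathsf D_n)-\sum_{j\le n}g(T^2\lambda_j)+\big(o(1)+O(1/n)\big)L^{-\beta}(L/T)^2.$$
Expand the trace to first order in the perturbation, and then let $n\to\infty$. This gives
$$\tilde\Theta_P(T)-\Theta_{P^*}(T)=\sum_p\alpha_5(p)\,\Psi_{P^*,p}(T)+o(L^{-\beta})(L/T)^2,\tag{30}$$
where
$$\Psi_{P^*,p}(T)=\sum_jT^2g'(T^2\lambda_j)\,t_{jp}^2=\lim_{x\to p^*}\frac{T^2g'(T^2\Delta_{P^*})(x,x)}{\phi_p(x)^2}.$$
Here $p^*$ is the shifted corner. By Lemma 6, the last ratio is at most $CL^{-\beta}(L/T)^2$ in absolute value along the bisector.

Like $g$, the function $g'$ is a superposition of the functions $\cos(s\sqrt{y/2})$ with $|s|\le1$. So the kernel of $g'(T^2\Delta)$ is local. Consequently $\Psi_{V_p^*\cap Q,p}=\Psi_{V_p^*,p}$, and the corresponding ratio for the wedge is $O(T^{-\beta})$. Likewise $\Psi_{\Omega^*,p}=\Psi_{V_p^*,p}$ for $T\le c_1L$, after decreasing $c_1$ if necessary.

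Among the auxiliary polygons, only $V_p\cap Q$ with $p$ critical has a critical corner. Thus (10), Lemma 12 and (30) yield
$$\mathcal R=-2\sum_p\alpha_5(p)\int_0^\infty\big(\Psi_{\Omega^*,p}-\Psi_{V_p^*,p}\big)\frac{dT}T+o(L^{-\beta}).$$
We have $-2\int_0^\infty T^2g'(T^2\lambda)\,dT/T=1/\lambda$. The bounds just given allow the limit $x\to p^*$ to be exchanged with the integral. So the limit defining $\Gamma_p(\Omega^*)$ exists, and the coefficient of $\alpha_5(p)$ equals it. This proves the expansion.

**The L-shaped domain.** There is one critical corner, $p=0$, with $\gamma=2/3$. All $\delta_e$ vanish, so $L^{4/3}\mathcal R\to\alpha_5(p)\Gamma_p(\Pi)$.

The domain $\Pi$ lies in the sector $V_p\cap B(0,2)$, which the map $z\mapsto z^\gamma$ sends to a half-disc. The explicit Green function of the half-disc and domain monotonicity give
$$\Gamma_p(\Pi)\le-2^{-2\gamma}/\pi<0.$$

It remains to show that $\alpha_5(p)>0$. Since $u_1>0$, its first coefficient in (14) is nonzero, and by scaling $|t_{1p}|$ is a nonzero constant times $U$. Since $\lambda_1$ is simple, (29) gives
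$$\tilde\lambda_1-\lambda_1=\alpha_5(p)\,t_{1p}^2+o(U^2).$$

Let $f\in H_0^1(\Omega)$ be the piecewise affine interpolation of the normalized discrete ground state, on the triangulation of the unit squares by parallel diagonals. Then $\|\nabla f\|^2=\tilde\lambda_1$ and $\|f\|^2=1+O(L^{-2})$. With $t=\langle f,u_1\rangle$, the spectral theorem gives
$$\tilde\lambda_1-\lambda_1+O(L^{-4})=\|\nabla f\|^2-\lambda_1\|f\|^2\ge\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\|\nabla(f-tu_1)\|^2 .$$
The left side is $o(L^{-2})$, so $|t|\to1$.

On a fixed triangle with vertex $0$, the gradient $\nabla f$ is constant. On the same triangle, $\nabla u_1/t_{1p}$ converges in $L^2$ to the nonconstant field $\nabla\phi_p$. The right side is therefore at least $c\,t_{1p}^2$. Since $L^{-4}=o(U^2)$, it follows that $\alpha_5(p)>0$. ∎
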